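# A 4/3-Approximation for Euclidean and Planar Prize-collecting Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $(4/3+\epsilon)$-approximation algorithm for *prize-collecting Steiner forest* with arbitrary penalties in Euclidean space of any fixed dimension, in planar graphs, and in graphs of bounded treewidth. None of these cases has a PTAS unless P = NP, and the best ratio known for them was the factor 2 that holds in all graphs. The proof rests on a structural theorem: a constant number of bits per bag of a tree decomposition suffices to certify the connections of a near-optimal solution. This yields a linear program of polynomial size, which we round by drawing one or two independent solutions. We end with hardness results. In particular, *$k$-forest* in the plane is as hard as densest $k$-subgraph, up to a polynomial change in the ratio.

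## 1 Introduction

In *prize-collecting Steiner forest* (PCSF), each of a given list of terminal pairs must be connected or have its penalty paid. Hajiaghayi and Jain [22] obtained the ratio 2.54. This stood until Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi [2] reached 2. Large penalties give the *Steiner forest* problem, for which the classical factor 2 [1, 18] was recently improved to $2-10^{-11}$ [3] and then to 1.994 [21].

Geometry helps greatly when there are no penalties. Steiner forest has a PTAS in the Euclidean plane [12], in planar graphs and graphs of bounded treewidth [8, 16], and in doubling metrics (see [5]). Bateni and Hajiaghayi [7] extended the Euclidean scheme to multiplicative penalties, and conjectured that general penalties admit no PTAS. Bateni, Hajiaghayi and Marx [9] confirmed this, both in the plane and in graphs of treewidth two. They, and independently Chekuri, Ene and Korula [14], reduced planar PCSF to the case of bounded treewidth. Both papers ask whether that case has a better constant than general graphs. To our knowledge, no such algorithm has been found for planar graphs, for the Euclidean plane, or even for treewidth two.

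The budgeted relative of PCSF is *$k$-forest*, which asks for a shortest network connecting at least $k$ of the pairs. It has an $O(\min\{\sqrt n,\sqrt k\})$-approximation [19] and an $n^{0.3+\epsilon}$-approximation [15]. Bateni and Hajiaghayi [7] transferred the hardness of densest $k$-subgraph to Euclidean $k$-forest, but their argument needs more than two dimensions.

### 1.1 Problem definition

An instance consists of a graph $G=(V,E)$ with nonnegative edge lengths and a list of *demands*. Demand $i$ has two *ends* $s_i,t_i$ and a penalty $\pi_i\ge0$. For a solution $F\subseteq E$, let $\operatorname{len}(F)$ be its length, and let $\operatorname{pen}(F)$ be the total penalty of the demands it does not connect. We minimize
$$\operatorname{cost}(F)=\operatorname{len}(F)+\operatorname{pen}(F).$$
In the Euclidean problem, the ends are points of $\mathbb R^d$ and a solution is any finite union of segments.

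### 1.2 Our contribution

**Theorem 1.** *For any constant $\epsilon>0$, PCSF has a deterministic polynomial-time $(4/3+\epsilon)$-approximation algorithm in (a) graphs of bounded treewidth, (b) planar graphs, and (c) $\mathbb R^d$, for every fixed $d\geq 2$.*

In cases (a) and (c) we can trade length against penalty.

**Theorem 2.** *Fix $\epsilon>0$ and $\lambda\in[0,1/3]$. In graphs of bounded treewidth and in $\mathbb R^d$, a deterministic polynomial-time algorithm finds $F$ such that, for every solution $F^*$,*
$$\operatorname{cost}(F)\le(1+\lambda+\epsilon)\operatorname{len}(F^*)+(2-2\lambda+\epsilon)\operatorname{pen}(F^*).$$

The choice $\lambda=1/3$ gives the ratio $4/3+\epsilon$. The choice $\lambda=0$ extends the approximation schemes for Steiner forest to arbitrary penalties, at the price of a factor 2 on the penalty. The next two theorems show the limits at these two values of $\lambda$.

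**Theorem 3.** *Assume the Unique Games Conjecture and $\mathrm P\neq\mathrm{NP}$. For every $\gamma<2$ there is $\epsilon>0$ such that no polynomial-time algorithm guarantees $\operatorname{cost}(F)\le(1+\epsilon)\operatorname{len}(F^*)+\gamma\operatorname{pen}(F^*)$ for all $F^*$, even in treewidth two.*

**Theorem 4.** *If costs are placed on vertices, then for every $\epsilon>0$ it is NP-hard to approximate PCSF within $4/3-\epsilon$ in graphs whose treewidth is bounded by a function of $\epsilon$.*

Theorem 4 shows that our rounding step is optimal. We do not know whether $4/3$ is also the threshold for edge lengths. Our last result brings the hardness theorem of [7] down to the plane.

**Theorem 5.** *An $\alpha(n)$-approximation for $k$-forest on $n$ points in the plane gives a randomized $O(\alpha(N^2)^2)$-approximation for densest $k$-subgraph on $N$ vertices.*

### 1.3 Our techniques

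We replace the event that a demand is connected by two events, one for each end. Roughly, an end is *served* if its component comes close to the other end, relative to the size of that component. If both ends are served, their components can be merged cheaply, even when they come from different solutions. Merging nearby large components is also the idea behind [8, 12, 16].

We then solve a linear program over the root-to-leaf paths of a shallow tree decomposition and sample from the top down. Gupta, Talwar and Witmer [20] used such a program for sparsest cut. Suppose that the program leaves a $q$ fraction of a demand unconnected. One sample then fails with probability at most $2q-q^2$, and the union of two samples fails with probability at most $2q^2-q^4$. Drawing the second sample one time in three gives $4/3$.

The main difficulty is the size of the program. The paths have logarithmic length, so each bag may have only a constant number of states. Section 3 shows that this is enough.

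## 2 Preliminaries

The following lemma holds in every graph. Similar statements appear in [9, 14], and the appendix has a short proof.

**Lemma 6.** *Given $0<\epsilon\le1$, we can find in polynomial time a set $\mathcal D_0$ of demands and a forest $T$ that connects all other demands, with the following properties. For every solution $F^*$, we have $\operatorname{len}(T)\le(2/\epsilon)\operatorname{cost}(F^*)$, and the demands of $\mathcal D_0$ connected by $F^*$ have total penalty at most $\epsilon\operatorname{len}(F^*)$.*

Through Section 4, the graph $G$ has bounded treewidth. We may assume that it is simple and connected, that lengths are positive, and that $\ell_i=\operatorname{dist}(s_i,t_i)>0$ for all $i$. We set $\mathcal D_0$ aside, so that $T$ connects every demand, and we put $\Lambda=\operatorname{len}(T)$. Edges are regarded as intervals, and $\operatorname{Ball}(x,r)$ denotes a closed ball in the metric of $G$.

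By [10], we can compute a rooted binary tree decomposition of depth $O(\log n)$ whose bags have at most $\tau$ vertices, for a constant $\tau$. Let $B_w$ be the bag of node $w$, and let $V_w$ be the union of the bags in its subtree. Assign each edge to one node whose bag contains both endpoints. The *home* $u(v)$ of a vertex $v$ is the highest node whose bag contains $v$. Let $w_i$ be the lowest common ancestor of $u(s_i)$ and $u(t_i)$. We use three standard facts.

- **(T1)** Every $s_i$–$t_i$ path meets $B_{w_i}$.
- **(T2)** A path that starts in $V_w$ and stops at its first vertex of $B_w$ stays in $V_w$. If neither of $w,w'$ is an ancestor of the other, such paths for $w$ and for $w'$ share no edge.
- **(T3)** The nodes whose bags meet a connected subgraph form a subtree.

Fix a parameter $0<\eta\le1/2$. Constants may depend on $\tau$ and $\eta$. A *scale* is a power of two with an integer exponent.

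## 3 Structural theorem

### 3.1 Shortcuts and hubs

We first make each connection stay near its demand.

**Lemma 7.** *There is a constant $\theta\geq4$ with the following property. Every forest $F^*$ has a superset $F'$ of length at most $(1+\eta)\operatorname{len}(F^*)$ in which each demand $i$ connected by $F^*$ is joined by a path inside $\operatorname{Ball}(s_i,\theta\ell_i)$.*

**Proof.** Treat each tree $C$ of $F^*$ separately. Start with $J=C$, and process the demands with both ends in $C$ in nondecreasing order of $\ell_i$. For demand $i$, cut a shortest $s_i$–$t_i$ path of $G$ into pieces at its vertices in $J$. Go through the pieces, and add a piece to $J$ if its endpoints are currently more than $(\theta-1)\ell_i$ apart in $J$. Call an added piece an *ear* of *rank* $\ell_i$. Afterwards the endpoints of each piece are within $(\theta-1)\ell_i$ of each other in $J$, so the required path exists.

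Let $g_1\le g_2\le\cdots$ be the ranks of the ears in order of addition. The $j$th ear has length at most $g_j$. Choose an edge $e_j$ in it. Deleting all the $e_j$ leaves a spanning tree of $J$.

Consider a cycle through $e_j$, and the last ear that the cycle uses. The cycle contains that whole ear, and its remainder is a path that existed before the ear was added. Hence the cycle is longer than $(\theta-1)g_j$. Every path that joins the endpoints of $e_j$ and avoids $e_j$ is therefore longer than $(\theta-2)g_j$.

Raise the length of each $e_j$ to $(\theta-2)g_j/2$. Every 2-spanner of $J$ now contains all the $e_j$. Borradaile, Le and Wulff-Nilsen [13] prove that a weighted graph excluding a fixed minor has a 2-spanner of weight at most $c$ times that of a minimum spanning tree, where $c\geq1$ depends only on the minor. Thus
$$\frac{\theta-2}{2}\sum_j g_j\le c\Big(\operatorname{len}(C)+\sum_j g_j\Big).$$
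Taking $\theta=2+2c(1+1/\eta)$ gives $\sum_jg_j\le\eta\operatorname{len}(C)$. ∎

For demand $i$, put
$$\Gamma_i=B_{w_i}\cap\operatorname{Ball}(s_i,\theta\ell_i),\qquad \gamma_i=\operatorname{diam}\Gamma_i .$$
The demand is *narrow* if $\gamma_i\le\eta\ell_i/10$, and *wide* otherwise. For a narrow demand, let $\delta_i$ be the least scale that is at least $\gamma_i$, with $\delta_i=0$ if $\gamma_i=0$. For a wide demand, let $\delta_i$ be the least scale that is at least $\ell_i$.

Let $S_w=\{\delta_i>0:w_i=w\}$ and $S=\bigcup_wS_w$. A wide demand satisfies $\gamma_i/(2\theta)\le\ell_i<10\gamma_i/\eta$. So every member of $S_w$ is within a constant factor of a distance between two vertices of $B_w$. Consequently $|S_w|=O(1)$.

For a scale $\delta$, put
$$R_\delta=4\delta/\eta,\qquad a_\delta=\eta^2\delta/32,$$
and let $X_\delta$ be the set of ends of demands with $\ell_i\ge\eta\delta/4$. A ball of radius $R_\delta$ may contain many well-separated points of $X_\delta$. The next lemma splits all such balls at a few vertices, which we call *hubs*. Its bound is on the sum over all scales.

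**Lemma 8.** *There is a constant $M$ for which we can compute, in polynomial time, sets $H_\delta\subseteq V$ for $\delta\in S$ such that*
$$\sum_{\delta\in S}R_\delta|H_\delta|\le\eta\Lambda$$
*and the following holds. Each component $A$ of $G-H_\delta$ has at most $2\tau$ neighbors, and for each $b\in A$, the set $X_\delta\cap A\cap\operatorname{Ball}(b,R_\delta)$ can be covered by $M$ balls of radius $a_\delta$.*

**Proof.** Write $a=a_\delta$ and $R=R_\delta$. The ratio $R/a$ does not depend on $\delta$. Let $N_\delta$ be a maximal subset of $X_\delta$ with pairwise distances greater than $a$. Call $x\in N_\delta$ *crowded* if $\operatorname{Ball}(x,3R)$ contains more than $M_0=\lceil84R/a\rceil$ points of $N_\delta$. Let $W_\delta$ be the set of crowded points.

Let $\Phi(r)$ be the infimum of $\sum_j\operatorname{diam}U_j$ over all finite covers of $T$, including the interiors of its edges, by sets $U_j$ of diameter at most $r$. The function $\Phi$ is nonincreasing and takes values in $[0,\Lambda]$. We claim that
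$$a|W_\delta|/6\le\Phi(a/3)-\Phi(14R).\tag{1}$$

Take a cover by sets of diameter at most $a/3$. Each $x\in N_\delta$ is joined in $T$ to a vertex at distance at least $a/3$, so $\operatorname{dist}(x,\cdot)$ takes every value of $[0,a/3]$ on $T$. Hence the sets meeting $\operatorname{Ball}(x,a/3)$ have total diameter at least $a/3$. No set meets two of these balls.

Choose a maximal $W^0\subseteq W_\delta$ with pairwise distances greater than $6R$. Let $W^+$ consist of the points of $N_\delta$ within $6R$ of $W^0$. Then $W_\delta\subseteq W^+$. Also $|W^+|\ge M_0|W^0|$, because the balls of radius $3R$ around $W^0$ are disjoint.

Remove from the cover every set that meets $\operatorname{Ball}(x,a/3)$ for some $x\in W^+$, and insert the balls of radius $7R$ around $W^0$. The result still covers $T$, and its total diameter has dropped by at least
$$|W^+|a/3-14R|W^0|\ge|W^+|a/6.$$
This proves (1).

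Choose a constant integer $m$ with $2^m\ge42R/a$. The right side of (1) is at most $\Phi(a/3)-\Phi(2^ma/3)$. Summed over all scales, these differences telescope to at most $m\Lambda$. Hence $\sum_\delta R_\delta|W_\delta|\le c'\Lambda$ for a constant $c'$. Put $M_1=\lceil2\tau c'/\eta\rceil$.

Now fix $\delta$ and scan the decomposition bottom-up. Mark a node if more than $M_1$ points of $W_\delta$ have their homes in its subtree but outside the subtrees of previously marked nodes. Then also mark all lowest common ancestors of marked nodes. At most $2|W_\delta|/M_1$ nodes are marked. Let $H_\delta$ be the union of their bags. The bound on $\sum R_\delta|H_\delta|$ follows.

By (T3), the nodes whose bags meet a component $A$ of $G-H_\delta$ lie in one component of the tree minus the marked nodes. That component is adjacent to at most two marked nodes. So $A$ has at most $2\tau$ neighbors. By the marking rule, it contains at most $M_1$ crowded points.

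Finally, let $b\in A$. If more than $M_0$ points of $N_\delta$ lie within $R+a$ of $b$, then they are all crowded. In either case, at most $\max(M_0,M_1)$ of the points of $N_\delta$ within $R+a$ of $b$ lie in $A$. Every $x\in X_\delta\cap A\cap\operatorname{Ball}(b,R)$ is within $a$ of some point of $N_\delta$. If that point is outside $A$, then $x$ is also within $a$ of a neighbor of $A$. Thus $M=\max(M_0,M_1)+2\tau$ suffices. ∎

Each node $w$ *watches* a set $Z_w\subseteq V_w$. Start with $B_w$. For each $\delta\in S_w$ and each $b\in B_w\setminus H_\delta$, let $A$ be the component of $b$ in $G-H_\delta$, and add

- the neighbors of $A$ that lie in $V_w$, and
- a maximal subset of $X_\delta\cap A\cap\operatorname{Ball}(b,R_\delta)\cap V_w$ with pairwise distances greater than $2a_\delta$.

Lemma 8 gives $|Z_w|=O(1)$.

### 3.2 Labelings

A *label* of a node $w$ has four parts:

1. a set of *selected* edges among those assigned to $w$;
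2. for each child $w'$, a partition of $B_w\cap B_{w'}$;
3. a set of *claims* $(z,b)\in Z_w\times B_w$, each asserting that $z$ is connected to $b$;
4. a set of *payments* $(b,\delta)\in B_w\times S_w$.

Its cost is the length of its selected edges plus the sum of $\delta$ over its payments. Each node has $O(1)$ labels.

A *history at $w$* assigns labels to the nodes on the path from the root to $w$. Parts 1 and 2 of these labels generate an equivalence relation on the vertices in the bags of that path. A history at $w$ is *admissible* if its proper prefixes are admissible and both conditions below hold.

- If $w$ is not the root, the partition that its parent gives for $w$ is the one induced by parts 1 and 2 of the label of $w$ alone.
- For every claim $(z,b)$ in the history with $z\in B_w$, the vertices $z$ and $b$ are equivalent.

A labeling of all nodes is *valid* if all its histories are admissible. Its cost is the sum of the costs of its labels.

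Let $F$ be the set of edges selected by a valid labeling. By induction from the leaves, the partition given for a node records connectivity through the edges selected in its subtree. It follows that two vertices in the bags of a history are equivalent exactly when $F$ connects them. Every claim $(z,b)$ made at $w$ is true in $F$, since $z$ belongs to some bag in the subtree of $w$. Conversely, any edge set, with any true claims and any payments, defines a valid labeling.

Let $s$ be an end of a demand, and consider a history at $u(s)$. The *known set* $K(s)$ consists of the vertices equivalent to $s$, together with every $z$ for which the history has a claim $(z,b)$ with $b$ equivalent to $s$. The *radius* $r(s)$ is the largest of the following numbers:

- $\eta\operatorname{diam}K(s)$;
- $\delta$, for each payment $(b,\delta)$ in the history with $b\in K(s)$;
- $R_\delta$, for each $\delta\in S$ with $K(s)\cap H_\delta\neq\emptyset$.

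Let demand $i$ have ends $s$ and $t$, in either order. The end $s$ is *served* for this demand if
$$\begin{cases}K(s)\cap\Gamma_i\neq\emptyset\ \text{ and }\ r(s)\ge\delta_i,&\text{when $i$ is narrow},\\ \operatorname{dist}(t,K(s))\le r(s),&\text{when $i$ is wide}.\end{cases}$$
This event depends only on the history at $u(s)$. A family of labelings *covers* a demand if each end is served in at least one member of the family.

**Theorem 9.**

*(a) For every solution $F^*$, some valid labeling of cost at most $(1+4\eta)\operatorname{len}(F^*)$ covers every demand connected by $F^*$.*

*(b) Given one or two valid labelings of total cost $c$, we can compute in polynomial time an edge set of length at most $(1+\eta)c+2\eta\Lambda$ that connects every demand they cover.*

### 3.3 Proof of Theorem 9

**Part (b).** For each labeling, consider the components $C$ of its selected edges, including isolated vertices. Let $\rho(C)$ be the sum of three terms: $\eta\operatorname{len}(C)$, the payments of that labeling at vertices of $C$, and $\sum_\delta R_\delta|C\cap H_\delta|$. If $s\in C$, then $K(s)\subseteq C$ and $r(s)\le\rho(C)$.

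Suppose that the two ends of a demand are served in components $C$ and $C'$, possibly of different labelings. Then
$$\operatorname{dist}(C,C')\le\min\{\rho(C),\rho(C')\}.\tag{2}$$
For a narrow demand, this holds because both components meet $\Gamma_i$ and both radii are at least $\gamma_i$. For a wide demand, it holds because each component contains one end and comes within its own radius of the other.

Form a graph on all the components, with an edge for each pair satisfying (2). Take a rooted spanning forest of this graph, and join each component to its parent by a shortest path. These paths have total length at most $\sum_C\rho(C)$. Together with the selected edges, they connect every covered demand. Lemma 8 gives the stated length.

**Part (a).** We may assume that $F^*$ is a forest. Our labeling selects the set $F'$ of Lemma 7 and some further paths. Adding edges, true claims or payments never makes a served end unserved. We can therefore treat each component $C$ of $F'$ separately. Let $o$ be a vertex of $C$ in the highest bag that meets $C$.

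Consider a demand $i$ that is connected by $F^*$ and has its ends in $C$. Write $w=w_i$ and $\delta=\delta_i$. By Lemma 7 and (T1), $C$ contains a vertex of $\Gamma_i$. This vertex belongs to both $K(s_i)$ and $K(t_i)$, and by (T3) so does $o$. Hence an end $s$ is served as soon as $r(s)\ge\delta$. For a wide demand, this uses $s\in K(s)$ and $\ell_i\le\delta$. We may thus assume $\delta>0$. There are three cases.

*Case 1: a bag on the path from the root to $w$ contains a vertex of $C$ at distance at least $\delta/\eta$ from $o$.* Both known sets then have diameter at least $\delta/\eta$, so both ends are served.

*Case 2: Case 1 fails, and $C\cap V_w$ has a vertex at distance at least $2\delta/\eta$ from $o$.* For each scale $\delta$, collect the nodes $w_i$ of the Case 2 demands of $C$ with $\delta_i=\delta$. Keep those that have no proper ancestor in the collection. At each kept node $w$, make one payment $(b,\delta)$ with $b\in C\cap B_w$. This serves both ends of every Case 2 demand.

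To bound these payments, follow a path in $C$ from the distant vertex to its first vertex of $B_w$. That vertex is less than $\delta/\eta$ from $o$, since Case 1 fails. So the points of the path whose distance from $o$ lies in $[\delta/\eta,2\delta/\eta)$ have total length at least $\delta/\eta$. Charge the payment to them. Different scales use disjoint ranges of distances, and payments of the same scale use edge-disjoint paths by (T2). The payments therefore total at most $\eta\operatorname{len}(C)$.

*Case 3: Case 1 fails, and every vertex of $C\cap V_w$ is less than $2\delta/\eta$ from $o$.* Then
$$\operatorname{diam}(C\cap V_w)<R_\delta.\tag{3}$$
In particular, $\ell_i<4\delta/\eta$. If the demand were narrow, we would get $\delta<2\gamma_i\le\eta\ell_i/5<4\delta/5$. So it is wide, and $\ell_i>\delta/2$.

Collect the nodes of the Case 3 demands of $C$, and keep those with no proper ancestor in the collection. Fix a kept node $w$ and one Case 3 demand $i$ of $C$ with $w_i=w$, and put $\delta=\delta_i$. We will serve both ends of every wide demand $j$ that has its ends in $C$ and has $w_j$ in the subtree of $w$. These ends lie in $C\cap V_w$, so $\ell_j<R_\delta$.

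For each $x\in C\cap V_w$, choose a path $P_x$ in $C$ from $x$ to its first vertex $b_x$ of $B_w$.

Suppose first that some $P_x$ meets $H_\delta$. Let $y$ be its last vertex in $H_\delta$. Either $y=b_x$, or $y$ is a neighbor of the component of $b_x$ in $G-H_\delta$. In both cases $y\in Z_w$. Make the claim $(y,b_x)$ at $w$. Both ends of $j$ now have radius at least $R_\delta>\ell_j$, and so they are served.

Suppose instead that no $P_x$ meets $H_\delta$. Put $X=X_\delta\cap C\cap V_w$. By (3) and the definition of $Z_w$, each $x\in X$ has a vertex $z_x\in Z_w$ within distance $2a_\delta=\eta^2\delta/16$. Choose a maximal $Y\subseteq X$ with pairwise distances greater than $\eta\delta/8$. We give each $x\in Y$ a *witness* within distance $\eta\delta/16$, as follows.

- If $\operatorname{dist}(x,b_x)\le\eta\delta/16$, the witness is $b_x$.
- Otherwise, select a shortest $x$–$z_x$ path and make the claim $(z_x,b_x)$ at $w$. The witness is $z_x$.

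In the second case, charge the new path to the part of $P_x$ inside $\operatorname{Ball}(x,\eta\delta/16)$, which has length at least $\eta\delta/16$. The charged parts are disjoint for distinct $x\in Y$. By (T2), they are also disjoint for distinct kept nodes. The new paths thus have total length at most $\eta\operatorname{len}(C)$.

Let $s$ be an end of $j$, and let $t$ be its other end. The set $K(s)$ contains all the witnesses, so every point of $X$ is within $3\eta\delta/16$ of $K(s)$. Both ends of $i$ belong to $X$, and hence
$$\operatorname{diam}K(s)\ge\delta/2-3\eta\delta/8\ge\delta/4 .$$
Thus $r(s)\ge\eta\delta/4$. If $\ell_j<\eta\delta/4$, then $\operatorname{dist}(t,K(s))\le\ell_j\le r(s)$. Otherwise $t\in X$, and $\operatorname{dist}(t,K(s))\le3\eta\delta/16\le r(s)$. In both cases $s$ is served.

The labeling costs at most $(1+2\eta)\operatorname{len}(F')\le(1+4\eta)\operatorname{len}(F^*)$. ∎

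## 4 The algorithm

### 4.1 The linear program

There are polynomially many histories, because the depth is $O(\log n)$ and each node has $O(1)$ labels. Introduce a variable $x_h\ge0$ for each admissible history $h$, and let $c_h$ be the cost of its last label. Introduce also a variable $y_{i,h}\ge0$ for each demand $i$ and each admissible history $h$ at $w_i$. The program is

$$\begin{aligned}
\text{minimize}\quad&(1+\lambda)\sum_hc_hx_h+(2-2\lambda)\sum_i\pi_iq_i\\
\text{subject to}\quad&\sum_{h\text{ at the root}}x_h=1,\\
&\sum_{h'\text{ at }w'\text{ extending }h}x_{h'}=x_h&&\text{for $h$ at $w$ and each child $w'$ of $w$},\\
&y_{i,h}\le\sum_{\substack{h'\text{ at }u(s)\text{ extending }h\\ h'\text{ serves $s$ for }i}}x_{h'}&&\text{for $h$ at $w_i$ and }s\in\{s_i,t_i\},\\
&q_i=1-\sum_{h\text{ at }w_i}y_{i,h}.
\end{aligned}$$

A valid labeling gives a feasible solution with $q_i=0$ for the demands it covers and $q_i=1$ for the others.

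To draw a *sample* from an optimal solution, choose the history $h$ at the root with probability $x_h$. Given the history $h$ at a node, extend it independently at each child, choosing $h'$ with probability $x_{h'}/x_h$. The result is a valid labeling in which every history $h$ occurs with probability $x_h$.

The algorithm draws one sample with probability $1-\lambda$, and two independent samples with probability $\lambda$. It then applies Theorem 9(b).

### 4.2 Proof of correctness

**Lemma 10.** *One sample fails to cover demand $i$ with probability at most $2q_i-q_i^2$. Two independent samples fail with probability at most $2q_i^2-q_i^4$.*

**Proof.** Let $h$ be the random history at $w_i$, and put $\mu=y_{i,h}/x_h\in[0,1]$. Then $\mathbb E\mu=1-q_i$. Given $h$, each end is served with probability at least $\mu$. The two events are conditionally independent, because the paths from $w_i$ to the two homes share no further node. One sample therefore covers the demand with probability at least $\mathbb E\mu^2\ge(1-q_i)^2$.

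For two samples, condition on both histories at $w_i$, with values $\mu$ and $\mu'$. Each end is served in some sample with probability at least $1-(1-\mu)(1-\mu')$, again independently of the other end. As $\mu$ and $\mu'$ are independent, Jensen's inequality gives
$$\mathbb E\big[(1-(1-\mu)(1-\mu'))^2\big]\ge(1-q_i^2)^2.$$
This proves the second bound. ∎

**Proof of Theorem 2 for bounded treewidth.** The expected total cost of the samples is $(1+\lambda)\sum_hc_hx_h$. Since $\lambda\le1/3$, a demand with $q_i=q$ is left uncovered with probability at most
$$(1-\lambda)(2q-q^2)+\lambda(2q^2-q^4)=(2-2\lambda)q-(1-3\lambda)q^2-\lambda q^4\le(2-2\lambda)q .$$
So the cost of the samples plus the uncovered penalty has expectation at most the value of the program.

Each term of this expectation depends on at most four histories. We can therefore fix the labels from the top down by the method of conditional expectations. Do this for one sample and for two samples, and keep the better outcome.

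Let $p_0$ and $p_1$ be the penalties that $F^*$ pays inside and outside $\mathcal D_0$. Suppose Lemma 6 was applied with parameter $\epsilon/4$, where $\epsilon\le1$. By that lemma and Theorem 9, the output costs at most
$$p_0+\frac\epsilon4\operatorname{len}(F^*)+(1+\eta)\Big[(1+\lambda)(1+4\eta)\operatorname{len}(F^*)+(2-2\lambda)p_1\Big]+2\eta\Lambda .$$
Since $\Lambda\le(8/\epsilon)\operatorname{cost}(F^*)$, the choice $\eta=\epsilon^2/64$ proves the theorem. ∎

### 4.3 Highlights of the new ideas

In the dynamic programs of [7, 8, 12, 16], the number of states per subproblem grows with $n$. That is harmless for Steiner forest, but it would make our linear program superpolynomial.

Three devices reduce the number to a constant. Shortcuts confine each connection to its own scale, so that only constantly many scales matter at a bag. Hubs leave constantly many relevant locations at each such scale. Claims are checked further down the tree, so they need not be carried in the intervening bags.

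The potential $\Phi$ prevents a logarithmic loss in the sum over scales. Related potentials occur in the analysis of light spanners and banyans [5, 13].

## 5 Planar graphs and Euclidean spaces

The reductions of [9, 14] turn a $\rho$-approximation for PCSF in graphs of every fixed treewidth into a $\rho(1+\epsilon)$-approximation in planar graphs. This proves Theorem 1(b).

For Euclidean instances we use two tools. The first is the prize-collecting clustering theorem of [8], in the formulation of [6].

> Given a graph with edge lengths and vertex potentials $\phi_v\geq0$, one can find in polynomial time a subgraph $Z$ of length at most $2\sum_v\phi_v$ with the following property. For every subgraph $L$ there is a vertex set $Q$, with $\sum_{v\in Q}\phi_v\le\operatorname{len}(L)$, such that any two vertices outside $Q$ that are connected by $L$ are also connected by $Z$.

The second combines the forest banyans of Bartal and Gottlieb [5] with the patching of Arora [4] and Rao and Smith [27]. The appendix proves it in the form we need.

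**Lemma 11.** *Fix $d\geq2$ and $\eta>0$. Given a finite set $X\subset\mathbb R^d$ with a spanning tree of length $\Lambda$, we can construct in polynomial time a graph $G$ of bounded treewidth and a map $X\to V(G)$ with the following properties.*

1. *For each Euclidean solution $F$, some edge set of $G$ of length at most $(1+\eta)\operatorname{len}(F)+\eta\Lambda$ connects all pairs of $X$ that $F$ connects.*
2. *Each edge set $F$ of $G$ yields a Euclidean solution of length at most $\operatorname{len}(F)+\eta\Lambda$ that connects all pairs of $X$ that $F$ connects.*

**Proof of Theorem 2 for $\mathbb R^d$.** A Euclidean solution $F^*$ can be replaced by a forest on the terminals, with the same connections and at most twice the length. Apply Lemma 6 to the complete graph on the terminals. Dropping $\mathcal D_0$ costs at most $2\epsilon\operatorname{len}(F^*)$ beyond what $F^*$ pays for these demands, and $\operatorname{len}(T)=O(1/\epsilon)\operatorname{cost}(F^*)$.

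Contract each tree of $T$ to a vertex whose potential is the length of the tree divided by $\epsilon$. Compute $Z$ in the contracted graph. The components of $T\cup Z$ divide the remaining demands into groups. Their lengths $\Lambda_j$ sum to $O(\epsilon^{-2})\operatorname{cost}(F^*)$.

Apply the property of $Z$ to the terminal forest that replaces $F^*$. The trees of $T$ in the resulting set $Q$ have total length at most $2\epsilon\operatorname{len}(F^*)$. For each component of $F^*$, the terminals outside these trees belong to a single group, and we assign the component to that group. Assign each tree in $Q$ to its own group as well.

Both ends of a demand lie in one tree of $T$. So each group receives a solution that connects all of its demands that $F^*$ connects. These solutions have total length at most $(1+2\epsilon)\operatorname{len}(F^*)$.

Apply Lemma 11 with $\eta=\epsilon^3$ to each group, and run the algorithm of Section 4 on each resulting graph. The additive errors total $O(\eta\sum_j\Lambda_j)=O(\epsilon)\operatorname{cost}(F^*)$. Rescaling $\epsilon$ completes the proofs of Theorems 2 and 1. ∎

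## 6 Hardness

**Proof of Theorem 3.** The Unique Games Conjecture [24] has the following standard form. For each $\xi>0$ there is an alphabet size $R$ for which it is NP-hard to distinguish games of value at least $1-\xi$ from games of value at most $\xi$, on regular constraint graphs. Let the game have $N$ variables and degree $\Delta$.

For each variable $v$, take a cycle of $2R$ unit edges whose vertices alternate between *joints* and label vertices $(v,1),\dots,(v,R)$. Identify one joint from every cycle to form a root. The graph has treewidth two. Every other joint has a demand to the root with penalty $2RN$. For each constraint $uv$ with bijection $p$, and each label $a$, add a demand between $(u,a)$ and $(v,p(a))$ with penalty $1/(2\Delta)$.

Given an assignment, buy all edges except those at the assigned label vertices. A satisfied constraint leaves one demand unconnected, and a violated constraint leaves two. If the value is at least $1-\xi$, this gives length $(2R-2)N$ and penalty at most $(1+\xi)N/4$.

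Suppose the value is at most $\xi$. A solution that connects all joints can omit edges at only one label vertex of each cycle. If it omits both edges there, assign that label to the variable. If $z$ variables remain unassigned, the length is at least $(2R-2)N+z$. At least $(1-\xi)N\Delta/2-z\Delta$ constraints have both variables assigned and are violated. Hence the cost is at least
$$(2R-2)N+(1-\xi)N/2 .$$
The same bound holds if a joint is unconnected. Choose $\xi$ with $\gamma(1+\xi)<2(1-\xi)$, and then choose $\epsilon$ small enough. The assumed algorithm distinguishes the two cases. ∎

**Proof of Theorem 4.** Start from Label Cover on a biregular graph $(U,W,E)$, with constant alphabets and projections $p_e$. For every $\xi>0$ and suitable alphabets, it is NP-hard to distinguish value 1 from value at most $\xi$ [28]. We use a set-system gadget in the style of Feige [17].

Create a root of weight zero. For each variable $v$ and label $a$, create a neighbor $(v,a)$ of the root. Its weight is $1/(2|U|)$ if $v\in U$, and $1/(2|W|)$ otherwise. For each set $A$ of labels of $v$, create a terminal $(v,A)$ of weight zero, adjacent to the vertices $(v,a)$ with $a\in A$. The treewidth is bounded in terms of the alphabets.

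Fix $0<q\le1/4$. Let $B$ be a random subset of the alphabet of $W$ that omits each label independently with probability $q$. For each edge $e=uv$, with $u\in U$, and each outcome $B$, add a demand between $(u,p_e^{-1}(B))$ and $(v,B)$ with penalty $\Pr[B]/(2q|E|)$.

A solution chooses a label set $L_v$ for each variable. Its cost is the average, over the edges $e=uv$, of
$$\frac{|L_u|+|L_v|}{2}+\frac{1}{2q}\Pr\big[B\text{ misses }p_e(L_u)\text{ or misses }L_v\big].$$
This term equals $3/2$ for two consistent singletons, and $2-q/2$ for two inconsistent singletons. In every other case it is at least 2. So the optimum is at most $3/2$ when the value is 1, and at least $(1-\xi)(2-q/2)$ when the value is at most $\xi$. Let $q$ and $\xi$ be small. ∎

These instances are labeling problems on a tree of depth one, with one child for each variable. Hence no rounding scheme for such problems improves on the constant $4/3$ of Section 4, unless P = NP.

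**Proof of Theorem 5.** Let the densest-subgraph instance have vertex set $[N]$ and size bound $\kappa\ge2$. Guess its optimal number $m$ of edges. Use the points $[N]\times[N]$, with row $v$ representing vertex $v$. For each edge $uv$, add all $N^2$ demands between rows $u$ and $v$. Set $k=mN^2$.

The $\kappa$ optimal rows and one column connect at least $k$ demands, with length at most $2\kappa N$. The algorithm therefore returns length at most $2\alpha\kappa N$, where $\alpha=\alpha(N^2)$.

Let $x_v$ be the fraction of the points in row $v$ that the output connects to some other grid point. Each such point uses length at least $1/2$ inside its own disk of radius $1/2$. Hence
$$\sum_vx_v\le4\alpha\kappa,\qquad\sum_{uv\in E}x_ux_v\ge m .$$
Choose each vertex $v$ independently with probability $x_v/(16\alpha)$, and discard the set if it has more than $\kappa$ vertices. Conditioned on choosing two given vertices, Markov's inequality bounds the probability of discarding by $(\kappa/4)/(\kappa-1)\le1/2$. The expected number of retained edges is thus at least $m/(512\alpha^2)$. ∎

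## 7 Conclusion

We have shown that geometry lowers the approximation ratio of PCSF to $4/3+\epsilon$ for arbitrary penalties. The exact threshold for edge lengths remains open. By Theorem 4, an improvement must use the metric in the rounding step as well as in the structural theorem.

The exponent of our running time depends on $\epsilon$, and we made no effort to reduce it. It would be interesting to obtain the same ratio in time $f(\epsilon)n^{O(1)}$.

## A Deferred proofs

**Proof of Lemma 6.** Minimize $\sum_e\operatorname{len}(e)x_e+\sum_i(\pi_i/\epsilon)z_i$ over $x,z\ge0$, subject to one constraint for each demand $i$ and each cut $U$ separating its ends: the $x$-weight of the cut plus $z_i$ is at least 1. The optimum is at most $\operatorname{cost}(F^*)/\epsilon$.

Let $\mathcal D_0=\{i:z_i>0\}$. The vector $x$ is feasible for the cut relaxation of Steiner forest on the other demands. The algorithm of [18] therefore connects them with length at most $(2/\epsilon)\operatorname{cost}(F^*)$.

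Take an optimal dual solution $(y_{U,i})$. Complementary slackness gives $\sum_Uy_{U,i}=\pi_i/\epsilon$ for every $i\in\mathcal D_0$. If $F^*$ connects demand $i$, it crosses every cut separating that demand. The dual edge constraints thus bound the sum of $y_{U,i}$ over all such demands and cuts by $\operatorname{len}(F^*)$. ∎

**Proof of Lemma 11.** We prove the lemma with $O(\eta)$ in place of $\eta$. Lengths are rounded to rationals with negligible error.

*A light graph.* By [11], there is a constant $r$ such that any Steiner tree can be replaced, with a loss of a factor $1+\eta$, by a connected family of Steiner trees on at most $r$ terminals each. It therefore suffices to approximate Steiner trees on sets $Y\subseteq X$ with $|Y|\le r$.

For a dyadic cube $Q$ of side $\sigma$, let $3Q$ be the concentric cube of side $3\sigma$. Call $Q$ *bent* if some such $Y\subseteq3Q$ has $\operatorname{diam}Y\ge\sigma/2$ and a minimum spanning tree longer than $(1+\eta)\operatorname{diam}Y$. The bent cubes can be listed in polynomial time.

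If $Y$ lies within distance $\beta\sigma$ of a line, it has a spanning path of length at most $\operatorname{diam}Y+2r\beta\sigma$. So for a bent cube, $X\cap3Q$ is not within distance $\eta\sigma/(4r)$ of any line.

The theorem of Jones and Okikiolu [23, 26] states that a connected set of length $\Lambda$ satisfies
$$\sum_Q\beta_Q^2\,\sigma(Q)=O_d(\Lambda),$$
where $\beta_Q\sigma(Q)$ is the least distance from a line within which the part of the set in $3Q$ lies. Applied to the spanning tree of $X$, it shows that the sides of the bent cubes sum to $O(\Lambda)$.

For each bent cube, add to $X$ a grid in $3Q$ of spacing at most $\eta\sigma/(8r\sqrt d)$. The enlarged point set still has a spanning tree of length $O(\Lambda)$. Let $J$ be a $(1+\eta)$-spanner of this set of length $O(\Lambda)$, which can be computed in polynomial time [25].

Given $Y$, choose a cube $Q$ that meets $Y$ and has $\operatorname{diam}Y\le\sigma<2\operatorname{diam}Y$. Then $Y\subseteq3Q$. If $Q$ is not bent, the minimum spanning tree of $Y$ is within $1+\eta$ of optimal. Otherwise, move the Steiner points of an optimal tree to the grid of $Q$. The tree has fewer than $2r$ edges, so this adds at most $\eta\operatorname{diam}Y$. Thus $J$ approximates every Euclidean solution within a factor $1+O(\eta)$.

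*Rounding.* Let $N$ count the vertices and edges of $J$. Move its vertices to a grid of spacing about $\eta\Lambda/(N\sqrt d)$, identifying vertices that coincide. This changes the length of any edge set by $O(\eta\Lambda)$, and the original terminals can be reattached at the same cost. After rescaling, the vertices lie in $\{0,\dots,L-1\}^d$, where $L$ is a polynomially bounded power of two.

Subdivide each edge wherever it crosses an axis-parallel hyperplane with a half-integer coordinate. Put simultaneous crossings in any order, separated by edges of length zero. There are at most $\sqrt d\operatorname{len}(J)$ crossing vertices. Each edge now belongs to one unit cell.

*Patching.* Take a dissection of a cube of side $2L$, shifted by a uniform vector of $\{0,\dots,L-1\}^d$, whose level-$j$ cells have side $2^j$. For $j\le\log_2L$, a given hyperplane bounds level-$j$ cells with probability $2^{-j}$.

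On each hyperplane, begin with every crossing vertex in a *bundle* of its own. Process $j=0,1,\dots$ for as long as the hyperplane bounds level-$j$ cells. While a facet of a level-$j$ cell holds more than $m^{d-1}$ bundles, two of them are within distance $\sqrt d\,2^j/m$. Join these two by a segment and merge them.

The number of merges that would occur on a hyperplane at level $j$ depends only on the shifts in the other coordinates. Summed over $j$, it is at most the number of crossing vertices on that hyperplane. So the new segments have expected total length at most $(d/m)\operatorname{len}(J)$. This is at most $\eta\Lambda$ for a large constant $m$. Try all shifts and keep the best.

Let $G$ be obtained by contracting each bundle. Property 1 follows from the construction of $J$, and property 2 follows by adding the new segments.

It remains to bound the treewidth. Use the dissection tree, and place each vertex in the bags of the minimal subtree spanning the unit cells of its edges. A vertex in the bag of a non-leaf cell has edges both inside and outside some child $Q'$. It must be a bundle meeting a facet of $Q'$, because a bundle on a hyperplane through the interior of $Q'$ is confined to a facet of a smaller cell. Each facet meets at most $m^{d-1}$ bundles. A leaf bag contains only the bundles on its facets and at most one original vertex. Every bag therefore has at most $2^{d+1}d\,m^{d-1}$ vertices. ∎
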